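\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,microtype,hyperref}
\numberwithin{equation}{section}

\newcommand{\point}{\par\medskip\noindent\refstepcounter{equation}\theequation. }
\newcommand{\tpoint}[1]{\point\textbf{#1. ---} }
\newcommand{\bpoint}[1]{\point\textbf{#1.} }
\newcommand{\epoint}[1]{\point\emph{#1.} }
\newcommand{\bpf}{\par\medskip\noindent\emph{Proof.} }
\newcommand{\epf}{\qed\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Fe}{\mathscr{F}_{\mathrm{ell}}}
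\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tD}{\widetilde{\Delta}}

\title[The Chow ring for hyperk\"ahler fourfolds of degree $2$]{The Chow ring of the moduli space of hyperk\"ahler fourfolds of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Noether--Lefschetz cycles generate the rational Chow ring of the $20$-dimensional moduli space of quasi-polarized hyperk\"ahler fourfolds of $K3^{[2]}$ type and degree $2$. We also prove that this ring maps isomorphically onto the lowest weight part of cohomology. Away from three divisors dominated by moduli of K3 surfaces, the space is a quotient of an open subset of a Lagrangian Grassmannian. We express the resulting Chern classes in terms of powers of divisor classes on two further Noether--Lefschetz divisors.
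\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the work on cycles on moduli spaces of K3 surfaces and hyperk\"ahler manifolds asks how many of them come from Noether--Lefschetz loci. Maulik and Pandharipande \cite{MP} conjectured that for K3 surfaces all divisor classes do. Bergeron, Li, Millson and Moeglin \cite{BLMM} proved this. More generally, they showed that on an orthogonal Shimura variety of dimension $n$, these loci account for all Hodge classes of codimension less than $(n+1)/3$. The $\kappa$ classes of Marian, Oprea and Pandharipande \cite{MOP} are Noether--Lefschetz by a theorem of Pandharipande and Yin \cite{PY}, and Bergeron and Li \cite{BL} study the same question for hyperk\"ahler manifolds. (All Chow and cohomology groups in this paper have $\Q$-coefficients.)

Beyond codimension $1$, these results do not control arbitrary cycles up to rational equivalence. The whole Chow ring is known to be Noether--Lefschetz for elliptic K3 surfaces, by Canning and Kong \cite{CK}, and for K3 surfaces of degree $2$, by Canning, Oprea and Pandharipande \cite{COP}. Here we settle the question for hyperk\"ahler fourfolds of $K3^{[2]}$ type in the smallest degree. Let
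\[
\Lambda=\Lambda_0\oplus\Z e_1\oplus\Z e_2,\qquad
\Lambda_0=U^{\oplus 2}\oplus E_8(-1)^{\oplus 2},\qquad e_1^2=e_2^2=-2,
\]
and let $\cP$ be the quotient of the period domain of $\Lambda$ by the stable orthogonal group $\widetilde O^+(\Lambda)$. This variety has dimension $20$. It parametrizes the periods of fourfolds of $K3^{[2]}$ type with a quasi-polarization of Beauville--Bogomolov square $2$, and it contains the moduli space of polarized ones as an open subset (see \cite{DM}). The general such fourfold is a double EPW sextic.

Let $\lambda$ be the Hodge class, and let $NL^*(\cP)\subset A^*(\cP)$ be the span of the classes $\lambda^j[Z]$, where $Z$ runs over the irreducible Noether--Lefschetz loci of all codimensions (\S\ref{s:shimura}).

\tpoint{Main Theorem}\label{t:main}
{\em
\begin{enumerate}
\item[(a)] $A^*(\cP)=NL^*(\cP)$, and this ring is finite-dimensional.
\item[(b)] For every $k$, the cycle class map $A^k(\cP)\to W_{2k}H^{2k}(\cP)$ is an isomorphism. For odd $j$, $W_jH^j(\cP)=0$.
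\end{enumerate}
In particular, $A^k(\cP)\cong H^{2k}(\cP)$ for $k\le 9$, and $H^j(\cP)=0$ for odd $j\le 17$.}
\medskip

Part (a) passes to open subsets, so it also holds for the polarized moduli space. Part (b) verifies for $\cP$, in every codimension, the Hodge conjecture and the injectivity expected from the Bloch--Beilinson conjectures. For comparison, the theorem of \cite{BLMM} covers codimension at most $6$ on $\cP$, in cohomology. We do not give a presentation of the ring, but by (b) its relations are exactly those that hold in cohomology.

\bpoint{New ingredients}
Generators for the Chow ring of a group quotient can be read off from the group \cite{V,EG}. Cutting a moduli space into such quotients, and then recognizing the generators, is the technique used for curves of genus $6$ in \cite{PV} and for K3 surfaces in \cite{COP}. Three further points are needed here.

{\em (i)} The complement $\cP^\circ$ of three Noether--Lefschetz divisors is an open subset of the stable locus in O'Grady's GIT quotient (Theorem~\ref{t:quotient}). We obtain this from information in codimension $1$, comparing section rings as Looijenga does in \cite{L}. We do not need to classify the degenerate fourfolds.

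{\em (ii)} Powers of any divisor class on the normalization of a Noether--Lefschetz divisor push forward to Noether--Lefschetz classes. An incidence variety that is birational to such a divisor, and contracts no divisor, must be that normalization (Lemma~\ref{l:key}). Thus no universal family of fourfolds is required.

{\em (iii)} Two incidence varieties together produce every generator of $A^*(\cP^\circ)$ (\S\ref{s:open}). The first records decomposable trivectors. The second corresponds to K3 surfaces of genus $6$.

\epoint{Example}
The lattice $\Lambda$ has an isometry $J$ with $J^2=-1$, since each of $U^{\oplus2}$, $E_8(-1)$ and $\Z e_1\oplus\Z e_2$ has one. The periods in an eigenspace of $J$ form a $10$-dimensional ball. Its image in $\cP$ has codimension $10$ and lies in no Noether--Lefschetz divisor. By Theorem~\ref{t:main}, its Chow class is nevertheless in $NL^{10}(\cP)$.

\bpoint{Structure of paper}
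General facts, including Lemma~\ref{l:key}, are in \S\ref{s:background}. In \S\ref{s:K3} we apply the lemma to the three moduli spaces of K3 surfaces that we need. In \S\ref{s:strat} we stratify $\cP$ and recall O'Grady's results. The open stratum is presented as a quotient in \S\ref{s:quotient}, and its Chow ring is treated in \S\ref{s:open}. The statements on cohomology are deduced in \S\ref{s:cycle}.

\section{Background}\label{s:background}

The ground field is $\C$, and $\proj V$ denotes the space of lines in $V$. Quotient stacks are written with square brackets.

\bpoint{Background on Chow groups}\label{s:chow}
For $Z\subset X$ closed there is an excision sequence
\[
A_*(Z)\to A_*(X)\to A_*(X\setminus Z)\to 0,
\]
and pushforward along a finite surjective morphism is surjective. We identify the Chow groups of a separated Deligne--Mumford quotient stack with those of its coarse space \cite{EG}. We use two standard computations \cite{V,EG}.

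(i) Let $G$ be a connected linear group whose reductive quotient is a product of groups $GL_n$ and $SL_n$, and let $B$ be an invariant open subset of a representation of $G$. Then $A^*([B/G])$ is generated by the Chern classes of the standard representations of the factors.

(ii) If instead $B$ is an invariant open subset of the Lagrangian Grassmannian of a symplectic representation, the same holds after adding the Chern classes of the tautological subbundle.

We write $\alpha\equiv\beta$ if $\alpha-\beta$ is a sum of products of classes of positive codimension. By induction on codimension, a graded subring is the whole Chow ring if each member of a set of homogeneous generators is congruent to an element of the subring.

\bpoint{Background on Noether--Lefschetz cycles}\label{s:shimura}
Let $L$ be a lattice of signature $(2,n)$, with connected period domain $\Omega_L$. By an \emph{orthogonal Shimura variety} we mean $X=\Gamma\backslash\Omega_L$, where $\Gamma\subset O^+(L)$ is a congruence subgroup. It is the quotient of a smooth quasi-projective variety by a finite group. Hence it is normal and $\Q$-factorial, and it has a Chow ring.

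A negative definite subspace $N\subset L_\Q$ gives finite morphisms
\begin{equation}\label{eq:special}
i\colon X'=\Gamma'\backslash\Omega_{N^\perp}\longrightarrow X
\end{equation}
for suitable congruence subgroups $\Gamma'$. Their images are the \emph{Noether--Lefschetz loci}, also called special cycles. We allow $N=0$. Define $NL^*(X)$ as in the introduction, and for $Y\subset X$ open let $NL^*(Y)$ be its restriction to $Y$. We call $Y$ \emph{NL-generated} if $A^*(Y)=NL^*(Y)$.

(i) \emph{$NL^*(X)$ is a ring, and $i_*$ and $i^*$ preserve $NL^*$ for every morphism \eqref{eq:special}.} This is well known (compare \cite[\S2]{YZZ}), and we recall the reason. For $i_*$ it is the projection formula. For $i^*$ we may pass to neat subgroups. Then the morphisms \eqref{eq:special} are unramified, and the fiber product of two of them is a disjoint union of smooth varieties of the same kind. The excess bundles are sums of copies of the dual Hodge bundle, so the excess intersection formula gives the claim. Products follow from $i_*1\cdot\alpha=i_*i^*\alpha$.

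(ii) \emph{If $n\ge3$, then $A^1(X)=NL^1(X)$.} The statement for cohomology classes is the codimension $1$ case of the theorem of \cite{BLMM} quoted in the introduction. The map $A^1(X)\to H^2(X)$ is injective because $H^1(X)=0$.

(iii) \emph{If $Y\subset X$ is NL-generated, and $X\setminus Y$ is a finite union of images of morphisms \eqref{eq:special} with $X'$ NL-generated, then $X$ is NL-generated.} This follows from (i) and excision.

\tpoint{Lemma}\label{l:key}
{\em Let $Y$ be open in an orthogonal Shimura variety $X$ of dimension at least $4$, and let $D\subset X$ be an irreducible Noether--Lefschetz divisor meeting $Y$. Let $Z$ be a normal variety, and let $p\colon Z\to D\cap Y$ be a projective birational morphism that contracts no divisor. Then:
\begin{enumerate}
\item[(a)] $p$ is the restriction over $Y$ of a morphism \eqref{eq:special};
\item[(b)] $p_*(h^k\cap[Z])\in NL^{k+1}(Y)$ for every $\Q$-Cartier divisor class $h$ on $Z$ and every $k\ge0$.
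\end{enumerate}}

\bpf
Say $D$ is the image of $\Omega_{v^\perp}$. Its normalization is $X'=\Gamma'\backslash\Omega_{v^\perp}$, where $\Gamma'$ is induced by the stabilizer of the line $\Q v$. Let $Y'\subset X'$ be the preimage of $Y$. Since $Z$ is normal, $p$ lifts to a projective birational morphism $Z\to Y'$. Since $Y'$ is $\Q$-factorial, the exceptional locus of this morphism has pure codimension $1$ \cite[Cor.~2.63]{KM}. It is therefore empty, which proves (a). By \S\ref{s:shimura}(ii), $h\in NL^1(Y')$, and (b) follows from \S\ref{s:shimura}(i).
\epf

We mostly use the lemma equivariantly. Suppose $Y$ is the coarse space of $[B/G]$, with $G$ acting properly. Suppose an equivariant projective morphism from a normal $G$-variety to $B$ is birational onto the preimage of $D$ and contracts no divisor. All orbits have the same dimension, so the induced morphism of coarse spaces satisfies the hypotheses of the lemma.

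\section{Moduli of K3 surfaces of low degree}\label{s:K3}

Let $\Fe$, $\cF_2$ and $\cF_4$ be the orthogonal Shimura varieties given by the stable orthogonal groups of $\Lambda_0$, $\Lambda_0\oplus\langle-2\rangle$ and $\Lambda_0\oplus\langle-4\rangle$.

\tpoint{Theorem}\label{t:K3}
{\em The spaces $\Fe$, $\cF_2$ and $\cF_4$ are NL-generated.}
\medskip

For the first two spaces this is known \cite{CK,COP,PY}. We treat all three, because the argument is uniform and we need the strata again in \S\ref{s:cycle}.

For $d=1,2$, the space $\cF_{2d}$ is the coarse space of the smooth separated Deligne--Mumford stack of pairs $(S,L)$, where $S$ is a K3 surface with at worst ADE singularities and $L$ is ample of degree $2d$. By \cite{SD}, the pairs for which $|L|$ has base points form the unigonal divisor, which is the image of $\Fe$. In all other cases $S$ is a double plane if $d=1$, and is a quartic or a double cover of an irreducible quadric if $d=2$.

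\bpoint{Three discriminants}\label{s:disc}
Consider the following quotients $[B/G]$. In each case $B$ is the open set of equations that define a K3 surface with at worst ADE singularities.
\begin{enumerate}
\item[(1)] Weierstrass equations $y^2=x^3+ax+b$, where $a$ and $b$ are binary forms of degrees $8$ and $12$, with $G=SL_2\times\G_m$. The factor $\G_m$ has weights $4$ and $6$.
\item[(2)] Ternary sextic forms, with $G=GL_3$.
\item[(3)] Quaternary quartic forms, with $G=GL_4$.
\end{enumerate}
These equations are stable \cite{Mi,S1,S2}. By the Torelli theorem, the coarse spaces are $\Fe$, the double plane locus in $\cF_2$, and the quartic locus in $\cF_4$ (see also \cite{CK,L}).

Let $p\colon Z\to B$ parametrize an equation together with a singular point of the surface. Being singular at a given point imposes independent affine-linear conditions on the equation. So $Z$ is smooth and irreducible, of dimension $\dim B-1$. The singularities are isolated, so $p$ is finite.

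Along the divisor $p(Z)$, the minimal resolution has a $(-2)$-curve orthogonal to the polarization (in case (1), to the section and the fiber). Hence $p(Z)$ is the preimage of a Noether--Lefschetz divisor. At a very general point of that divisor, the rational $(1,1)$-classes in the period lattice span a line, so there is exactly one exceptional curve. Thus $p$ is birational onto its image, and Lemma~\ref{l:key} applies. The pushforwards below are of the kind used to find relations on moduli of smooth hypersurfaces, as in \cite{DL}.

\epoint{Elliptic surfaces}
In case (1), the Chow ring is generated by a divisor class and the class $c_2$ of $SL_2$. Let $h$ be the hyperplane class of the base $\proj^1$. The variety $Z$ is the locus where $x^3+ax+b$ and its differential vanish, in the total space of $\oh(4)$ times $B$. Compactify this total space by a section at infinity. The cubic extends to a section of a line bundle, and trivializes it equivariantly at infinity. The class of $Z$ is the top Chern class of the bundle of first-order principal parts of this line bundle.

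To find the coefficient of $c_2$ in $p_*h$, we localize with respect to the torus of $SL_2$. The fixed points at infinity contribute $0$. At the other two fixed points $h=\pm\tau$, where $c_2=-\tau^2$, and each contributes
\[
\frac{h\cdot(12h)(12h-2h)(12h-4h)}{(2h)(4h)}=120\tau^2 .
\]
So $p_*h\equiv-240c_2$. By Lemma~\ref{l:key} and \S\ref{s:shimura}(ii), $\Fe$ is NL-generated.

\epoint{Double planes and quartics}
Consider forms of degree $e$ on an $n$-dimensional space $E$, where $(n,e)=(3,6)$ or $(4,4)$. Then $Z\subset\proj E\times B$ is the zero scheme of the gradient, a section of $E^\vee\otimes\oh(e-1)$. Put $c_m=c_m(E^\vee)$ and $h=c_1(\oh(1))$. The pushforward of $h^{n-1+m}$ from $\proj E$ is congruent to $(-1)^{m-1}c_m$. Therefore
\[
p_*(h^{m-1})\equiv\bigl((-1)^{m-1}(e-1)^n+(e-1)^{n-m}\bigr)c_m,\qquad 1\le m\le n.
\]
The coefficients are nonzero, so the double plane locus and the quartic locus are NL-generated. By \S\ref{s:shimura}(iii), so is $\cF_2$.

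\epoint{Double quadrics}\label{s:hyp}
Let $Y\subset\cF_4$ be the complement of the unigonal divisor. Over the corresponding stack, the spaces $\proj H^0(S,L)^\vee$ form a $\proj^3$-bundle. Let $\sigma_2,\sigma_3,\sigma_4\in A^*(Y)$ be its characteristic classes, normalized to be the Chern classes of any lift to $SL_4$. The double quadrics form a Noether--Lefschetz divisor $H\subset Y$, as they carry an elliptic pencil of degree $2$.

Let $\cH$ be the stack of double quadrics together with their covering involution. It is open and closed in the inertia stack over $Y$. So its coarse space is finite over $H$, and maps bijectively to it. In any family parametrized by $\cH$, the space $H^0(L^2)$ splits into an invariant part of rank $9$ and an anti-invariant part of rank $1$. A local generator $w$ of the latter gives equations
\[
q(x)=0,\qquad w^2=f(x)\qquad\text{in }\proj(1,1,1,1,2),
\]
where $q$ is a quadric and $f$ is a quartic defined modulo $q$. Thus $\cH$ has a $\mu_4$-gerbe of the form $[B/G]$, where $B$ is open in the space of pairs $(q,f)$ and
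\[
G=(SL_4\times\G_m\times\G_m)\ltimes\G_a^{10}.
\]
Here the two copies of $\G_m$ scale $q$ and $w$, and $\G_a^{10}$ adds multiples of $q$ to $f$. By \S\ref{s:chow}(i), $A^*(\cH)$ is generated by divisor classes and the pullbacks of the $\sigma_i$. By Lemma~\ref{l:key}(a), the coarse space of $\cH$ is open in an orthogonal Shimura variety, so its divisor classes are Noether--Lefschetz.

We now show that $A^k(Y)=NL^k(Y)$ by induction on $k$. The quartic locus is NL-generated, so modulo $NL^k(Y)$ every class is pushed forward from $A^{k-1}(\cH)$. An element of that group is a polynomial in divisor classes and the $\sigma_i$ with $i<k$. These $\sigma_i$ are Noether--Lefschetz by induction, and \S\ref{s:shimura}(i) completes the step. Adding the unigonal divisor by \S\ref{s:shimura}(iii) finishes the proof of Theorem~\ref{t:K3}.\qed

\section{Stratification of $\cP$, and structure of the argument}\label{s:strat}

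Let $S'$, $S''$, $S_4$ and $S^\star$ be the Noether--Lefschetz divisors of $\cP$ defined by $e_1$, by $e_2$, by $e_1+e_2$, and by a vector of square $-2$ in $\Lambda_0$. They are irreducible. They are distinct, as the four vectors define different elements of the discriminant group when divided by their divisibilities. Put
\[
\cP^\circ=\cP\setminus(S'\cup S''\cup S_4).
\]
We have $e_1^\perp\cong e_2^\perp\cong\Lambda_0\oplus\langle-2\rangle$ and $(e_1+e_2)^\perp\cong\Lambda_0\oplus\langle-4\rangle$. Stable isometries of these sublattices extend to stable isometries of $\Lambda$. This gives finite surjections
\begin{equation}\label{eq:three}
\cF_2\to S',\qquad \cF_2\to S'',\qquad \cF_4\to S_4
\end{equation}
of the form \eqref{eq:special}.

\bpoint{Lagrangian subspaces}
Fix a $6$-dimensional space $V$ with a volume form. Wedge product is a symplectic form on $\wedge^3V$. Let $LG$ be its Lagrangian Grassmannian, of dimension $55$. For $[v]\in\proj V$, the subspace $F_v=v\wedge\wedge^2V$ is Lagrangian. Define
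\begin{align*}
\tS&=\{(W,A)\in G(3,V)\times LG:\ \wedge^3W\subset A\},\\
\tD&=\{([v],A)\in\proj V\times LG:\ \dim(A\cap F_v)\ge3\},
\end{align*}
and let $\Sigma$ and $\Delta$ be their images in $LG$. Let $\gM=LG/\!\!/SL(V)$, let $\gN\subset\gM$ be the image of the semistable part of $\Sigma$, and let $\partial\gM$ be the complement of the stable locus in $\gM$. The periods of double EPW sextics define a birational map $\gp$ from $\gM$ to the Baily--Borel compactification of $\cP$.

\tpoint{Theorem (O'Grady)}\label{t:ogrady}
{\em
\begin{enumerate}
\item[(i)] $\Sigma$ and $\Delta$ are distinct prime divisors, and $\tS\to\Sigma$ is birational. All points of $LG\setminus\Sigma$ are stable, and so is the general point of $\Sigma$.
\item[(ii)] $\gp$ restricts to an open embedding of $\gM\setminus\gN$ in $\cP^\circ\setminus S^\star$, and it sends the generic point of $\gN$ to the generic point of $S^\star$.
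\item[(iii)] There is a closed subset $\gI\subset\gM$, containing no irreducible component of $\partial\gM$, such that $\gp$ is regular outside $\gI$, and such that every $x\notin\gI$ with $\gp(x)\in\cP$ is stable.
\item[(iv)] The periods of $\Delta\setminus\Sigma$ are dense in an irreducible Noether--Lefschetz divisor.
\end{enumerate}}

Parts (i) and (ii) are stated in the introduction of \cite{O2}. For (iii), the main theorem of \cite{O2} says that $\gp$ is regular outside an explicit closed set $\gI$, and that a point outside $\gI$ with period in $\cP$ lies in the ADE locus. That locus is stable by \cite[Thm.~0.0.3]{O3}. The set $\gI\cap\partial\gM$ is the union of a threefold and a curve \cite[Thm.~0.0.6]{O3}, each of which lies on a component of $\partial\gM$ of larger dimension \cite[\S\S5, 7]{O3}. For (iv), the double EPW sextic of a general $A\in\Delta$ has a small resolution that is the Hilbert square of a K3 surface of genus $6$ \cite[\S4]{O1}. The divisor in question has discriminant $10$; see \cite[Ex.~6.3]{DM}.

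\bpoint{How we will prove the Main Theorem~\ref{t:main}}\label{s:plan}
By \eqref{eq:three}, Theorem~\ref{t:K3} and \S\ref{s:shimura}(iii), the equality $A^*(\cP)=NL^*(\cP)$ follows once $\cP^\circ$ is known to be NL-generated. This is Theorem~\ref{t:open}. Finite-dimensionality and part (b) are proved in \S\ref{s:cycle}, using the same strata.

\section{The rank $6$ and rank $10$ bundles on $\cP^\circ$}\label{s:quotient}

We begin with a bound on the Picard number, by a standard count of modular forms (compare \cite{LO}).

\tpoint{Proposition}\label{p:pic}
{\em $\dim A^1(\cP)\le4$.}

\bpf
By Borcherds \cite{B} and McGraw \cite{Mc}, the generating series of Heegner divisors, with constant term a nonzero multiple of $\lambda$, is a holomorphic modular form of weight $11$ with coefficients in $A^1(\cP)\otimes\C$. It transforms by the same Weil representation $\rho$ as the theta series of the lattice $\langle2\rangle^{\oplus2}$. By Eichler's criterion, the orbit of a primitive vector of $\Lambda$ is determined by its square and its class in the discriminant group. Hence each irreducible Noether--Lefschetz divisor is a linear combination of Heegner divisors. By \S\ref{s:shimura}(ii), the coefficients of the series span $A^1(\cP)$, so $\dim A^1(\cP)\le\dim M_{11}(\rho)$.

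Let $\theta=(\theta_0,\theta_1)$, where $\theta_r=\sum_{n\in r+2\Z}q^{n^2/4}$, and let $\theta'$ be its Serre derivative. Their weights are $1/2$ and $5/2$. The matrix with columns $\theta,\theta'$ has determinant $\eta^6/2$. So it is invertible on the upper half plane, and also at $q=0$ once its second row is divided by $q^{1/4}$. It follows that every element of $M_{11}(\rho)$ is a combination of
\[
\theta\otimes\theta,\qquad\theta\otimes\theta',\qquad\theta'\otimes\theta,\qquad\theta'\otimes\theta',
\]
whose coefficients are holomorphic modular forms for $SL_2(\Z)$ of weights $10$, $8$, $8$ and $6$. Each of these four spaces has dimension $1$.
\epf

\tpoint{Theorem}\label{t:quotient}
{\em The inverse of $\gp$ is an open embedding of $\cP^\circ$ in the stable locus of $\gM$.}

\bpf
Put $T=\gM\setminus\gN$, viewed also as an open subset of $\cP$. The divisor $\Sigma$ is cut out by an invariant section of an ample line bundle. Thus $\gN$ is an ample $\Q$-Cartier divisor, and $T$ is affine. As $\Sigma$ is irreducible and $LG$ is projective, every unit on $T$ is constant. The group $A^1([LG/SL(V)])$ has dimension $1$ and is spanned by $[\Sigma]$, so $A^1(T)=0$.

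We first find $\cP\setminus T$. It has pure codimension $1$, being the complement of an affine open subset. Its components are linearly independent in $A^1(\cP)$, because a relation would give a nonconstant unit on $T$. By Proposition~\ref{p:pic} there are at most four components. Theorem~\ref{t:ogrady}(ii) already provides four, so $T=\cP^\circ\setminus S^\star$.

Next, the local rings of $\gM$ along $\gN$ and of $\cP$ along $S^\star$ are discrete valuation rings of the same field. By Theorem~\ref{t:ogrady}(ii) one dominates the other, so they are equal. Hence the normal varieties $\cP^\circ$ and $\gM$ are isomorphic outside closed subsets of codimension at least $2$.

Since $A^1(T)=0$, some very ample divisor on $\cP^\circ$ is of the form $mS^\star$. We may assume that $m\gN$ is Cartier. By normality,
\[
\bigoplus_{k\ge0}H^0(\cP^\circ,\oh(kmS^\star))=\bigoplus_{k\ge0}H^0(\gM,\oh(km\gN)).
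\]
This forces $m>0$, so the Proj of this ring is $\gM$. The canonical map from a variety to the Proj of the section ring of an ample line bundle is an open embedding. So $\cP^\circ$ is open in $\gM$.

Finally, suppose that $\cP^\circ$ meets $\partial\gM$. The intersection is open in $\partial\gM$, so by Theorem~\ref{t:ogrady}(iii) it contains a point $x\notin\gI$. Then $\gp(x)\in\cP$, so $x$ is stable, a contradiction.
\epf

\bpoint{The bundles $\cV$ and $\cA$}\label{s:bundles}
Let $LG^\circ$ be the preimage of $\cP^\circ$ in the stable locus of $LG$. By Theorem~\ref{t:quotient}, $\cP^\circ$ is the coarse space of $[LG^\circ/SL(V)]$. This stack carries a rank $6$ bundle $\cV$ with trivial determinant, and a rank $10$ Lagrangian subbundle $\cA\subset\wedge^3\cV$.

For a bundle $E$, let $P_m(E)=m!\,\ch_m(E)$ be the $m$th power sum of its Chern roots. Put
\[
u_m=P_m(\cV^\vee),\qquad a_m=P_m(\cA^\vee).
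\]
By \S\ref{s:chow}(ii), $A^*(\cP^\circ)$ is generated by $u_2,\dots,u_6$ and $a_1,\dots,a_{10}$.

\section{The open stratum: $A^*(\cP^\circ)$ is Noether--Lefschetz}\label{s:open}

\tpoint{Theorem}\label{t:open}
{\em $\cP^\circ$ is NL-generated.}
\medskip

We apply Lemma~\ref{l:key} to $\tS$ and $\tD$. Its hypotheses follow from dimension counts similar to those in \cite{O1,O2}.

\tpoint{Proposition}\label{p:small}
{\em The varieties $\tS$ and $\tD$ are irreducible and normal. The projections $\tS\to\Sigma$ and $\tD\to\Delta$ are birational and contract no divisor.}

\bpf
The variety $\tS$ is a bundle over $G(3,V)$ with fiber $LG(9,18)$, so it is smooth and irreducible. Birationality is in Theorem~\ref{t:ogrady}(i).

Suppose $(W,A)$ is not isolated in its fiber, and choose a splitting $V=W\oplus W'$. The graph of a linear map $\phi\colon W\to W'$ has Pl\"ucker vector $(1,\phi,\wedge^2\phi,\det\phi)$. If this vector lies in $A$, then $\det\phi=0$, because $A$ is isotropic and contains $(1,0,0,0)$. Take a nonconstant arc of such maps with $\phi(0)=0$, and let $\phi_0\ne0$ be its leading coefficient. Then $\det\phi_0=0$ and $(0,\phi_0,0,0)\in A$. Up to scalars, the singular $3\times3$ matrices form a variety of dimension $7$. Containing a given nonzero vector has codimension $9$ in $LG(9,18)$. So these pairs $(W,A)$ have codimension at least $2$ in $\tS$.

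The variety $\tD$ is a bundle over $\proj V$ whose fiber is a Schubert variety of codimension $6$ in $LG$. So it is irreducible and normal, of dimension $54$. The locus where $\dim(A\cap F_v)\ge4$ has codimension $4$ in it. At any other point put $K=A\cap F_v$, and identify $F_v$ with $\wedge^2(V/v)$. For $u\in V/v$, let $q_u(\alpha)=u\wedge\alpha\wedge\alpha$ be the corresponding Pl\"ucker quadric. It has rank $6$ when $u\neq0$. The derivative of $[v]\mapsto F_v$ in the direction $u$ is $q_u$. Hence the tangent space to the fiber of $\tD\to\Delta$ is
\[
\{u\in V/v:\ q_u|_K=0\}.
\]
Fix $u\ne0$. The $3$-dimensional isotropic subspaces that meet $\ker q_u$ in dimension $0,1,2,3$ form families of dimension $15,14,10,3$ respectively. As $[u]$ varies in $\proj^4$, they fill a subset of dimension at most $19$ in the $21$-dimensional $G(3,F_v)$. The map $A\mapsto K$ is a fibration, so $\tD\to\Delta$ is unramified outside codimension $2$. In particular it contracts no divisor.

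For birationality, suppose that $A\notin\Sigma$ has two preimages $[v]\ne[v']$. Choose $3$-dimensional subspaces $K\subset A\cap F_v$ and $K'\subset A\cap F_{v'}$. The space $F_v\cap F_{v'}=v\wedge v'\wedge V$ consists of decomposable vectors, so $K\cap F_{v'}=0$. Thus $K\cap K'=0$, and $K'$ lies in the $7$-dimensional space $K^\perp\cap F_{v'}$. Choosing in turn the pair $([v],[v'])$, then $K$, then $K'$, then $A$, we count
\[
10+21+12+10=53<54
\]
parameters. So the general point of $\Delta$ has one preimage.
\epf

Let $w$ be the Pl\"ucker class on $G(3,\cV)$ and $h$ the hyperplane class on $\proj\cV$. Write $\pi$ for the projection of either bundle to $[LG^\circ/SL(V)]$. By Theorem~\ref{t:ogrady}(ii) and (iv), Proposition~\ref{p:small} and Lemma~\ref{l:key},
\begin{equation}\label{eq:inNL}
\pi_*(w^{m-1}[\tS])\in NL^m(\cP^\circ),\qquad
\pi_*(h^{m-1}[\tD])\in NL^m(\cP^\circ)
\end{equation}
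for all $m\ge1$. It remains to compute these classes modulo products.

\epoint{The classes from $\tS$}
The variety $\tS$ is the transverse zero locus of the natural map $\oh(-1)\to\wedge^3\cV/\cA\cong\cA^\vee$. Its class is therefore $\sum_ic_i(\cA^\vee)w^{10-i}$. The Grassmannian $G(3,6)$ has dimension $9$ and degree $42$, so
\begin{equation}\label{eq:sigma}
\pi_*(w^{m-1}[\tS])\equiv42\,c_m(\cA^\vee)+\pi_*(w^{9+m})
\equiv(-1)^{m-1}\frac{42}{m}\,a_m+\pi_*(w^{9+m}).
\end{equation}
The last term is a universal polynomial of degree $m$ in the Chern roots of $\cV$. The isomorphism $G(3,\cV)\cong G(3,\cV^\vee)$ preserves $w$, since $\det\cV$ is trivial. So this polynomial is unchanged when all roots change sign, and it vanishes for odd $m$.

\epoint{The classes from $\tD$}
Let $F\subset\wedge^3\cV$ be the subbundle on $\proj\cV$ with fibers $F_v$. The locus where two Lagrangian subbundles $\cA$ and $F$ meet in dimension at least $3$ has class $Q_{321}(\cA^\vee-F)$, a Schur $Q$-polynomial \cite{PR,AF}. The identity $Q_{321}=8s_{321}$, expanded in power sums, gives
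\begin{equation}\label{eq:Q}
\frac18[\tD]=\frac{p_1^6}{45}-\frac{p_1^3p_3}{9}+\frac{p_1p_5}{5}-\frac{p_3^2}{9},
\qquad p_k=\frac{a_k+P_k(F^\vee)}{2}.
\end{equation}
Since $F=\oh(-1)\otimes\wedge^2(\cV/\oh(-1))$, we have
\[
\ch(F^\vee)=e^h\ch(\wedge^2\cV^\vee)-e^{2h}\ch(\cV^\vee)+e^{3h}.
\]
For polynomials in $h$, let $\sim$ denote equality up to terms that contain at least two factors among the $u_i$ and $a_i$. Then $u_1=0$ and $P_m(\wedge^2\cV^\vee)\sim(6-2^{m-1})u_m$ for $m\geq1$. So
\[
P_k(F^\vee)\sim(15-6\cdot2^k+3^k)h^k+\sum_{m=2}^k\binom km\bigl(6-2^{m-1}-2^{k-m}\bigr)u_mh^{k-m}.
\]
In particular,
\begin{align*}
p_1&=3h+\tfrac12a_1,\\
p_3&\sim-3h^3+3u_2h+\tfrac12(u_3+a_3),\\
p_5&\sim33h^5-20u_2h^3-10u_3h^2-10u_4h+\tfrac12(a_5-11u_5).
\end{align*}
(As a check, $Q_{21}=\frac43(p_1^3-p_3)$ has leading term $40h^3$, and $40$ is the degree of the singular surface of a general EPW sextic.)

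At $(p_1,p_3,p_5)=(3,-3,33)$, the polynomial in \eqref{eq:Q} has value $44$ and partial derivatives $48$, $-7/3$ and $3/5$. Therefore
\begin{multline*}
\tfrac18[\tD]\sim44h^6+24a_1h^5-19u_2h^4-\bigl(\tfrac{43}6u_3+\tfrac76a_3\bigr)h^3\\
-6u_4h^2+\bigl(\tfrac3{10}a_5-\tfrac{33}{10}u_5\bigr)h.
\end{multline*}
We have $\pi_*h^5=1$. For $m\ge1$, $\pi_*h^{5+m}$ is the $m$th complete symmetric function of the roots of $\cV^\vee$, which is congruent to $u_m/m$. Setting $\delta_m=\frac18\pi_*(h^{m-1}[\tD])$, we obtain
\begin{equation}\label{eq:delta}
\begin{gathered}
\delta_2\equiv3u_2,\qquad\delta_4\equiv5u_4,\qquad\delta_6\equiv\tfrac{22}3u_6,\\
\delta_3\equiv\tfrac{15}2u_3-\tfrac76a_3,\qquad\delta_5\equiv\tfrac{11}2u_5+\tfrac3{10}a_5.
\end{gathered}
\end{equation}

\epoint{Proof of Theorem~\ref{t:open}}
By \eqref{eq:inNL} and \eqref{eq:sigma}, each $a_m$ with $m$ odd is congruent to a Noether--Lefschetz class. By \eqref{eq:delta}, so are $u_2,\dots,u_6$. Using \eqref{eq:sigma} again, so is each $a_m$ with $m$ even. These classes generate $A^*(\cP^\circ)$ by \S\ref{s:bundles}, and $NL^*(\cP^\circ)$ is a subring, so the two rings are equal.\qed

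\section{The cycle class map}\label{s:cycle}

We have now shown that $A^*(\cP)=NL^*(\cP)$. For the rest of Theorem~\ref{t:main} we decompose a diagonal class, a method used in \cite{J} and, for moduli of curves, in \cite{CL}.

\tpoint{Lemma}\label{l:kunneth}
{\em For every variety $T$, the product map $A_*(T)\otimes A_*(\cP)\to A_*(T\times\cP)$ is surjective.}

\bpf
The quotients in \S\ref{s:chow}(i) and (ii) have this property, since the computation of their generators works equally well after taking the product with $T$. The property passes to coarse spaces, to images under finite surjections, and by excision to unions of strata (see \cite[\S3]{CL}). By \S\ref{s:disc}, \S\ref{s:hyp}, \eqref{eq:three} and \S\ref{s:bundles}, $\cP$ is built from such quotients by these operations.
\epf

Choose a neat normal congruence subgroup of $\widetilde O^+(\Lambda)$, and let $f\colon X\to\cP$ be the corresponding finite cover. Let $\overline X$ be a smooth projective toroidal compactification, with boundary $\partial X$.

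\tpoint{Lemma}\label{l:boundary}
{\em Every Hodge class in $W_{-2d}H_{2d}(\partial X)$ is the class of an algebraic cycle.}

\bpf
We prove the analogous statement in Borel--Moore homology for each boundary stratum. This suffices, as in \cite{J}: the lowest weight parts form right exact excision sequences of polarizable pure Hodge structures, and these remain exact on Hodge classes. The statement also passes to images under finite surjections.

The strata over the $0$-dimensional cusps are finite images of tori. For a torus, the lowest weight part is spanned by the fundamental class. The strata over the $1$-dimensional cusps are finite images of the $18$th fiber power of the universal elliptic curve over an open modular curve. By the Leray spectral sequence, the lowest weight cohomology of such a fiber power has two parts. The first consists of the $SL_2$-invariant classes of a fiber, and is generated by divisors. The second is a sum of Tate twists of parabolic cohomology groups with coefficients in $\Sym^r$ of the standard local system. These have Hodge types $(r+1,0)$ and $(0,r+1)$ by the Eichler--Shimura isomorphism, so they contain no nonzero Hodge class (compare \cite{Go}).
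\epf

\epoint{End of the proof of Theorem~\ref{t:main}}
Since $f$ is proper, its graph is closed in $\overline X\times\cP$. By Lemma~\ref{l:kunneth}, the class of the graph is a finite sum $\sum_i\gamma_i\times\beta_i$, with $\gamma_i\in A^*(\overline X)$ and $\beta_i\in A^*(\cP)$. Letting this correspondence act, we get
\begin{equation}\label{eq:action}
f_*(z|_X)=\sum_i\Bigl(\int_{\overline X}z\cdot\gamma_i\Bigr)\beta_i
\end{equation}
for every Chow class or cohomology class $z$ on $\overline X$.

In Chow, the left side runs through all of $A^*(\cP)$, which is therefore finite-dimensional. In cohomology, it runs through $\bigoplus_jW_jH^j(\cP)$. Hence that space is spanned by the algebraic classes $\beta_i$. This proves the surjectivity and the odd vanishing in (b).

For injectivity, let $\alpha\in A^k(\cP)$ have cohomology class $0$. Extend $f^*\alpha$ to a class $z\in A^k(\overline X)$. The cohomology class of $z$ vanishes on $X$, so it comes from $H_{40-2k}(\partial X)$. By strictness and semisimplicity, it comes from a Hodge class of lowest weight. By Lemma~\ref{l:boundary}, we may subtract a cycle supported on $\partial X$ and assume that $z$ is homologically trivial. Then \eqref{eq:action} gives $f_*f^*\alpha=0$, so $\alpha=0$.

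Finally, the Baily--Borel boundary of $\cP$ has codimension $19$. So for $j\le18$, the group $H^j(\cP)$ equals the intersection cohomology of the Baily--Borel compactification, and is pure of weight $j$. The last sentence of the theorem now follows from (b).\qed

\end{document}
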